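# A short proof of the vertex-localized Erdős–Gallai theorem for cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c(v)$ be the length of a longest cycle through a vertex $v$ of a graph $G$, or $2$ if there is none. Adak and Chandran proved that $2e(G)\le\sum_v c(v)-\max_v c(v)$, with equality exactly for parent-dominated block graphs. We prove the inequality and its equality case together by one short induction, using only elementary facts about blocks.

## 1. Introduction

Graphs are finite, simple and nonempty. We write $e(G)$ for the number of edges of $G$ and $d(v)$ for the degree of $v$ in $G$. Let $c(v)=c_G(v)$ be the length of a longest cycle of $G$ through $v$, with $c(v)=2$ if $v$ lies on no cycle. Thus $\max_v c(v)$ is the circumference, read as $2$ for a forest.

A *block graph* is a connected graph whose blocks are all complete. Once a root block $R$ is chosen, the *parent* of any other block $B$ is the next block on the way from $B$ to $R$ in the block–cutvertex tree. A block graph is *parent-dominated* if $R$ can be chosen so that no block has more vertices than its parent. Such an $R$ is necessarily a largest block. The graph $K_1$ counts as parent-dominated.

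The following theorem strengthens the Erdős–Gallai theorem on long cycles [6].

**Theorem 1** (Adak and Chandran [1, Theorem 2.2]). *Every graph $G$ satisfies*
$$2e(G)\le \sum_{v\in V(G)}c(v)-\max_{v\in V(G)}c(v),$$
*with equality if and only if $G$ is a parent-dominated block graph.*

### Previous work

The only earlier proof of Theorem 1 that we know is the one in [1]. It repeatedly deletes the endpoints obtainable from a longest path by sequences of rotations, together with their twins. Most of its length goes to the equality case. There it shows that the end of the path has a "clique structure" or an "alternating structure", and excludes the latter in four subcases. In a sequel on counting copies of $K_s$, the same authors find a simpler treatment of equality for $s\ge3$, but note that it does not work for edges [2].

Zhao and Zhang [9] proved a related edge-localized theorem by a long argument. Li and Ning [7] deduced its inequality quickly from the Bondy–Fan theorem on weighted graphs [4], and remarked that the equality case is more difficult. Our proof uses none of these results.

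### What is new

We give a short, self-contained proof of Theorem 1 in full. It goes through the following rooted statement.

**Theorem 2.** *For every graph $G$ and every vertex $r$,*
$$2e(G)\le\sum_{v\ne r}c_G(v).$$
*If equality holds, then $G$ is a block graph.*

The main new step is the treatment of equality. We use the induction hypothesis *before* examining the deleted vertices. The remaining graph is then a block graph with large cliques. If the deleted vertices were attached to it at two places, a detour through one of these cliques would give a cycle that is too long. This observation replaces the twins, holes, alternating structure and case analysis of [1].

For the inequality we keep the idea from [1] of deleting a set of path endpoints, and the same count of the deleted edges. One extremal choice replaces the lemmas of [1] on sequences of rotations. That choice also appears in [7, proof of Theorem 4]. Rotations are due to Pósa [8], and the fact that rotation endpoints and their neighbours lie on a common cycle appears in [5].

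## 2. Counting edges in a block graph

Let $G$ be a block graph and $r$ a vertex. For $x\neq r$, all paths from $r$ to $x$ have their last edge in the same block, which we call $B_x$. A block $B$ with $|B|$ vertices equals $B_x$ for exactly $|B|-1$ vertices $x$, namely all its vertices except the one nearest to $r$. Hence
$$2e(G)=\sum_B |B|(|B|-1)=\sum_{x\ne r}|B_x|.$$
Every cycle lies within a block, so if $G\ne K_1$, then $c(x)$ is the largest order of a block containing $x$. In particular $|B_x|\le c(x)$. Therefore, in a block graph,
$$2e(G)=\sum_{x\ne r}c(x)\quad\Longleftrightarrow\quad |B_x|=c(x)\ \text{ for all }x\ne r. \tag{1}$$

## 3. The proof

**Proof of Theorem 2.** We use induction on the number of vertices. The case of one vertex is trivial. We may assume that $G$ is connected: joining the components of a disconnected graph by bridges increases $e(G)$ and changes no $c(v)$, so the connected case gives strict inequality for disconnected graphs.

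*The set to delete.* Choose a longest path $v_0v_1\dots v_\ell$ starting at $v_0=r$ and a neighbour $v_i$ of $v_\ell$, with $i$ as small as possible over all choices of both the path and the neighbour. Put
$$w=v_i,\qquad Q=v_0\dots v_i,\qquad C=\{v_i,\dots,v_\ell\},\qquad k=|C|.$$
Either $k=2$ or $v_i\dots v_\ell v_i$ is a cycle, so $c_G(x)\ge k$ for all $x\in C$.

Let $L$ be the set of last vertices of the Hamilton paths of $G[C]$ that start at $w$. Put $S=C\setminus L$ and $H=G-L$. Then $v_\ell\in L$ and $w\in S$, and the path $Q$ lies in $H$.

Let $v\in L$, and let $u_1\dots u_k$ be a Hamilton path of $G[C]$ from $w$ to $v$. Appending it to $Q$ gives a longest path from $r$. All neighbours of $v$ lie on this longest path, and by the minimality of $i$ they lie in $C$. If $u_j$ is one of them, the path
$$u_1\dots u_j\,u_k\,u_{k-1}\dots u_{j+1}$$
shows that $u_{j+1}\in L$. Thus
$$N(v)\subseteq C\quad\text{and}\quad d(v)\le|L|\qquad\text{for all }v\in L. \tag{2}$$

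*The inequality.* Let $e(L,S)$ be the number of edges between $L$ and $S$. By (2) and the induction hypothesis for $(H,r)$,
$$
\begin{aligned}
2e(G)&=2e(H)+\sum_{v\in L}d(v)+e(L,S)\\
&\le\sum_{x\in V(H)\setminus\{r\}}c_H(x)+|L|^2+|L||S|\\
&=\sum_{x\in V(H)\setminus\{r\}}c_H(x)+\sum_{v\in L}k\\
&\le\sum_{x\in V(G)\setminus\{r\}}c_G(x).
\end{aligned}
$$

*Equality.* Suppose that equality holds throughout. Then:

- **(a)** Every $v\in L$ has $d(v)=|L|$, is adjacent to all of $S$, and has $c_G(v)=k$.
- **(b)** Equality holds for $(H,r)$, and $c_H(x)=c_G(x)$ for every $x\in V(H)\setminus\{r\}$. By induction $H$ is a block graph, and by (1) its blocks satisfy $|B_x|=c_G(x)$ for every such $x$.

Suppose that $S$ contains a vertex $x\ne w$. Then $x$ is not on $Q$, so $x\neq r$. In $H-x$ we can walk from $w$ to $r$ along $Q$, and from $r$ to $B_x-x$ by the definition of $B_x$. Take a shortest path in $H-x$ from $w$ to $B_x-x$, possibly a single vertex. Continue it through all remaining vertices of the clique $B_x$, ending at $x$. This gives a path in $H$ from $w$ to $x$ with at least
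$$|B_x|=c_G(x)\ge k$$
vertices. By (a), any $v\in L$ closes this path into a cycle of length at least $k+1$, contradicting $c_G(v)=k$.

Hence $S=\{w\}$. Every $v\in L$ now has $|L|=k-1$ neighbours, all in $C$, so $C$ is a clique. Thus $G$ arises from the block graph $H$ by attaching a clique at the single vertex $w$, and is itself a block graph. $\square$

It remains only to compare (1) with the definition of parent-domination.

**Proof of Theorem 1.** The case $G=K_1$ is trivial, so assume $G\ne K_1$. The inequality is Theorem 2 with $r$ chosen to maximize $c(r)$.

Consider a block graph with a root block $R$ and a vertex $r\in R$, and set $B_r=R$. For each vertex $x$, the block $B_x$ is the parent of every other block containing $x$, and all parent–child pairs arise in this way. Hence
$$\text{no block is larger than its parent}\quad\Longleftrightarrow\quad |B_x|=c(x)\ \text{ for all }x. \tag{3}$$

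Suppose that equality holds in Theorem 1, and let $r$ maximize $c(r)$. By Theorem 2, $G$ is a block graph. Root it at a block $R\ni r$ of order $c(r)$. By (1) and (3), $G$ is parent-dominated.

Conversely, let $G$ be parent-dominated with root $R$, and take $r\in R$. Since $R$ is a largest block, $c(r)=\max_v c(v)$. Now (3) and (1) give equality. $\square$

## 4. Two remarks

Neither remark is needed for the proof above.

**The path theorem follows.** Let $p(v)$ be the number of edges of a longest path containing $v$. The other theorem of [1] states that $2e(G)\le\sum_v p(v)$, with equality if and only if every component of $G$ is complete. It has a separate proof in [1], and a stronger version, for paths starting at $v$, is in [3].

To deduce it from Theorem 2, form $G^+$ by adding a vertex $r$ adjacent to all $n$ vertices of $G$. A path of $G$ with at least one edge closes through $r$ into a cycle with two more edges. Conversely, deleting $r$ from a cycle of $G^+$, or deleting one edge if the cycle avoids $r$, leaves a path of $G$. Hence $c_{G^+}(v)=p(v)+2$ for all $v\in V(G)$, the case of isolated $v$ holding by convention. Theorem 2 gives
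$$2e(G)+2n\le\sum_{v\in V(G)}\bigl(p(v)+2\bigr).$$
The blocks of $G^+$ are the components of $G$, each with $r$ added, so equality forces every component to be complete. The converse is immediate.

**The edge version implies the vertex version.** For an edge $f$, let $c(f)$ be the length of a longest cycle through $f$, or $2$ if there is none. Zhao and Zhang [9] proved that every $n$-vertex graph satisfies $\sum_f 1/c(f)\le (n-1)/2$, with equality if and only if it is a block graph. The authors of [1] knew of no implication between this result and Theorem 1, but there is one.

Put $M=\max_v c(v)$ and $V_t=\{v:c(v)\ge t\}$ for $1\le t\le M$. Every edge with $c(f)\ge t$ lies in $G[V_t]$, and passing to a subgraph cannot increase $c(f)$. Applying the result of [9] to $G[V_t]$ therefore gives
$$\sum_{f:\,c(f)\ge t}\frac{2}{c(f)}\le |V_t|-1.$$
Summing over $t$ yields $2e(G)\le\sum_v c(v)-M$. If equality holds, then it holds for $t=1$, so $G$ is a block graph and (1) and (3) apply as before. This route leaves the work to [9], whereas Sections 2 and 3 are self-contained.
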